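# A short proof of the extension theorem for the Hamiltonian stationary flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Warren proved that the flow $\partial_tF=J\nabla\operatorname{div}(JH)$ of closed Lagrangian immersions in a compact almost Kähler manifold continues as long as the second fundamental form stays bounded. We give a short intrinsic proof. Differentiating the Lagrangian condition three times shows that the velocity is $-\Delta H$ up to lower order terms, and one global energy inequality then gives all derivative bounds. The bounds are independent of the length of the time interval, and the ambient manifold need only have bounded geometry.

## 1. Introduction

Let $(M^{2n},h,\omega,J)$ be almost Kähler, with $h=\langle\cdot,\cdot\rangle$ and $\omega=\langle J\cdot,\cdot\rangle$. Let $L^n$ be a closed manifold. A *solution* is a smooth family of Lagrangian immersions $F_t:L\to M$ satisfying

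$$\partial_tF=V:=J\nabla f,\qquad f:=\operatorname{div}(JH). \tag{1}$$

Here $H$ is the trace of the second fundamental form $A$, and the gradient and divergence are those of $g=g_t=F_t^*h$.

Call a tensor field on $M$ *tame* if it and each of its covariant derivatives are bounded. We say that $M$ has *bounded geometry* if it is complete, its injectivity radius is positive, and $J$ and the curvature tensor $\bar R$ are tame. Every compact $M$ has bounded geometry, and so does $\mathbb C^n$.

**Theorem.** *Let $M$ have bounded geometry, and let $F$ be a solution on $L\times[0,T)$, $T\le\infty$, with $|A|\le K$.*

*(a) For every $k$ we have $|\nabla^kA|\le C_k$ on $L\times[0,T)$, where $C_k$ depends only on $k$, $K$, $M$ and $F_0$.*

*(b) If $T<\infty$, then $F_t$ converges smoothly to a Lagrangian immersion as $t\to T$, and $F$ extends uniquely to a solution on $[0,T+\varepsilon)$ for some $\varepsilon>0$.*

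### Previous results

Schäfer [S] introduced the flow and treated short-time existence and uniqueness in Kähler–Einstein manifolds. I have not had access to [S] and rely on [CW, Remark 1.1]. The abstract of Schäfer's 2011 Münster lecture on the flow also announces existence-time estimates in terms of the initial geometry. For plane curves, (1) is the curve diffusion flow, studied in [DKS] among other places.

Chen and Warren [CW] proved short-time existence and uniqueness in almost Kähler manifolds. Their main theorem [CW, Theorem 4.1] is part (b) for compact $M$, and its proof gives (a) with constants depending also on $T$. Compactness is assumed in their Propositions 4.2 and 4.4. Some assumption on $M$ is necessary, since one could delete a point that the flow first reaches at time $T$.

Theirs is the only earlier proof of this theorem that I know. It covers the moving submanifold by uniform Darboux charts, estimates a scalar potential in each chart, and absorbs the errors from each chart into good terms from the others.

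### What is new

The main contribution is a simpler proof. The Lagrangian condition alone makes the equation for $A$ strictly parabolic (Lemma 1), so the energy estimate needs no potential and no localization.

| Step in [CW] | Here |
|---|---|
| Uniform Darboux charts, controlled covers and partitions of unity (4.3–4.6, §4.2) | Not needed |
| Comparison of potentials with $\nabla^kA$ and between charts (4.7, 4.13) | Not needed |
| Seven interpolation inequalities (4.8–4.10) | Lemma 2 |
| Localized evolution inequalities and their summation (4.11, 4.12, 4.2) | Lemmas 1 and 3 |
| Injectivity radius and graph estimates (5.1) | Lemma 4 |

The same argument gives the independence of $T$ in (a) and covers noncompact $M$ of bounded geometry.

The analytic method is classical. The interpolation inequality and the scheme for passing to the limit are Hamilton's [H]. Energy estimates of this type for higher order flows appear in [DKS, KS, M]. Lemma 4 rests on a version of Langer's graph lemma [L]. Lemma 1 reflects the fact that the mean curvature form of a Lagrangian in a Kähler manifold is closed up to ambient curvature [D].

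### Results used without proof

No result of [CW] is used. Besides basic Riemannian geometry, the estimates and the convergence use only two facts.

* **Morrey's inequality.** On a ball $B\subset\mathbb R^n$, Lipschitz functions satisfy $\sup|u|\le C_B(\|u\|_{L^{2n}}+\|du\|_{L^{2n}})$.
* **Normal coordinates.** There are $r_0,C>0$ such that normal coordinates $y^a$ centred at any point of $M$ satisfy $|dy^a|+|\bar\nabla^2y^a|\le C$ on the ball of radius $r_0$. This is immediate for compact $M$; see [E] for bounded geometry.

To restart the flow at time $T$ we use, as [CW] does, Weinstein's neighbourhood theorem and short-time existence for scalar parabolic equations. Both are stated in Section 7.

## 2. Counting derivatives

Let $\nabla$ be the connection induced by the Levi-Civita connections of $g$ and $h$ on tensors built from $TL$ and $F_t^*TM$. We do not project to the normal bundle. Thus $\nabla F=dF$ and $\nabla^2F=A$. Let $\Delta=\operatorname{tr}\nabla^2$. The time derivative $\nabla_t$ acts as $\partial_t$ on tensors on $L$, and by the pull-back connection on $F^*TM$. As usual, $S*S'$ denotes a linear combination of contractions of $S\otimes S'$ with constant coefficients.

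Let $\Gamma$ and $R$ be the Christoffel symbols and curvature of $g$. Since $V$ is normal, the first variation formulas are

$$\nabla_t\,dF=\nabla V,\quad \partial_tg=-2\langle V,A\rangle,\quad \partial_t\,d\mu=-\langle V,H\rangle\,d\mu,\quad \partial_t\Gamma=g^{-1}*\nabla\partial_tg. \tag{2}$$

The Gauss equation is $R=F^*\bar R+A*A$, and the Ricci identities for a tensor $S$ are

$$[\nabla,\nabla]S=R*S+\bar R*dF*dF*S,\qquad [\nabla_t,\nabla]S=\partial_t\Gamma*S+\bar R*V*dF*S. \tag{3}$$

Integrals and norms $\|\cdot\|_p$ are taken over $(L,g_t)$. The volume is nonincreasing:

$$\frac d{dt}\operatorname{Vol}=-\int\langle J\nabla f,H\rangle=\int\langle\nabla f,JH\rangle=-\int f^2\le0. \tag{4}$$

A *monomial of weight $w$* is an expression

$$(\Phi\circ F)*dF*\dots*dF*\nabla^{j_1}A*\dots*\nabla^{j_r}A,\qquad j_1+\dots+j_r=w,$$

where $\Phi$ is a fixed tame tensor field on $M$ and $r\ge0$. Undifferentiated factors $A$ have weight zero. Let $\mathcal P_w$ be the set of finite sums of monomials of weight at most $w$. In formulas, $\mathcal P_w$ also stands for an element of this set. The expressions that occur will never depend on $t$ or on the solution.

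We need three rules.

**(P1)** *$\mathcal P_v*\mathcal P_w\subset\mathcal P_{v+w}$ and $\nabla\mathcal P_w\subset\mathcal P_{w+1}$.*

This is the Leibniz rule together with $\nabla(\Phi\circ F)=(\bar\nabla\Phi\circ F)*dF$ and $\nabla dF=A$. In particular,

$$R\in\mathcal P_0,\qquad V,\ \partial_tg\in\mathcal P_2,\qquad \partial_t\Gamma\in\mathcal P_3.$$

Hence (3) reads $[\nabla,\nabla]S=\mathcal P_0*S$ and $[\nabla_t,\nabla]S=\mathcal P_3*S$.

**(P2)** *For $k\ge1$, permuting the indices of $\nabla^kA=\nabla^{k+2}F$ changes it by an element of $\mathcal P_{k-1}$.*

The first two derivatives commute because $A$ is symmetric. Any other adjacent transposition produces $\nabla^{k-s}(\mathcal P_0*\nabla^sF)$ with $1\le s\le k$, and $\nabla^sF\in\mathcal P_{s-1}$.

**(P3)** *For $k\ge0$ we have $\nabla_t\nabla^kA=\nabla^{k+2}V+\mathcal P_{k+3}$. Also $\nabla_t\mathcal P_w\subset\mathcal P_{w+4}$.*

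Indeed $\nabla_tA=\nabla\nabla_t\,dF+\mathcal P_3*dF=\nabla^2V+\mathcal P_3$, and the first claim follows by induction from $\nabla_t\nabla S=\nabla\nabla_tS+\mathcal P_3*S$. The second follows from the first, (2), and $\nabla_t(\Phi\circ F)=(\bar\nabla\Phi\circ F)*V$.

The normal projection belongs to $\mathcal P_0$, so the $k$-th derivative of $A$ in the normal connection belongs to $\mathcal P_k$. Part (a) of the Theorem therefore bounds that derivative as well.

## 3. The velocity

**Lemma 1.** $V=-\Delta H+\mathcal P_1$.

*Proof.* Write $F_i,F_{ij},F_{ijk},\dots$ for the components of $\nabla F,\nabla^2F,\nabla^3F,\dots$ in a $g$-orthonormal frame. Later derivatives are written on the right, and repeated indices are summed. Then

$$H=F_{ii},\qquad \Delta H=F_{iijj},\qquad f=\nabla_j\langle JF_{ii},F_j\rangle,\qquad V=f_l\,JF_l.$$

Let $\equiv$ denote equality modulo $\mathcal P_1$. By (P2), the indices of $\nabla^4F$ commute modulo $\mathcal P_1$.

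Apply $\nabla_l$ to $f$, apply $\nabla_j\nabla_i\nabla_i$ to the Lagrangian condition $\langle JF_l,F_j\rangle=0$, and apply $\nabla_j\nabla_j$ to $\langle F_{ii},F_l\rangle=0$. In these three expansions, a term without $\nabla^4F$ contains at most one factor $\nabla^3F=\nabla A$, and so lies in $\mathcal P_1$. This includes every term in which $J$ is differentiated. We obtain

$$f_l\equiv\langle JF_{iijl},F_j\rangle,\qquad \langle JF_{liij},F_j\rangle+\langle JF_l,F_{jiij}\rangle\equiv0,\qquad \langle\Delta H,F_l\rangle\equiv0.$$

After reordering indices, the first two relations give $\langle\Delta H,JF_l\rangle\equiv-f_l$. The vectors $F_l,JF_l$ form an orthonormal basis of $F^*TM$, so

$$\Delta H=\langle\Delta H,F_l\rangle F_l+\langle\Delta H,JF_l\rangle JF_l\equiv-f_l\,JF_l=-V.\qquad\blacksquare$$

## 4. The energy inequality

In Sections 4 and 5, constants $C$ depend only on $K$, $M$ and the orders and expressions involved. Put $E_k=\int|\nabla^kA|^2$.

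**Lemma 2** (Hamilton's interpolation). *For $1\le j\le m$,*

$$\|\nabla^jA\|_{2m/j}\le C\,E_m^{\,j/(2m)}. \tag{5}$$

*Consequently, if $Q$ is a monomial of weight $w<2m$ whose factors $\nabla^jA$ all have $j\le m$, then for every $\delta>0$*

$$\int|Q|\le\delta E_m+C_\delta\operatorname{Vol}. \tag{6}$$

*Proof.* Let $a_j=\|\nabla^jA\|_{2m/j}$, with $a_0=\|A\|_\infty\le K$. For $0<j<m$ put $p=2m/j>2$ and $S=\nabla^{j-1}A$. Integration by parts and Hölder's inequality give, with $c=2m+n$,

$$a_j^p=-\int\big\langle S,\nabla_i(|\nabla S|^{p-2}\nabla_iS)\big\rangle\le c\int|S|\,|\nabla S|^{p-2}\,|\nabla^2S|\le c\,a_{j-1}\,a_j^{p-2}\,a_{j+1}.$$

So the numbers $b_j=c^{j^2/2}a_j$ satisfy $b_j^2\le b_{j-1}b_{j+1}$. Either they are all positive and $\log b_j$ is convex in $j$, or $b_j=0$ for all $0<j<m$. In both cases $b_j\le b_0^{1-j/m}b_m^{j/m}$ for $0<j<m$. This proves (5), the case $j=m$ being trivial.

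For (6), the factors of weight zero are bounded. Hölder's inequality and (5) therefore give

$$\int|Q|\le C\,E_m^{\,w/(2m)}\operatorname{Vol}^{1-w/(2m)}.$$

Since $w<2m$, Young's inequality finishes the proof. $\blacksquare$

**Lemma 3.** *For every $k\ge0$,* $\ \dfrac{d}{dt}E_k+E_k\le C\operatorname{Vol}$.

*Proof.* Let $S=\nabla^kA$. By (P3), Lemma 1 and then (P2),

$$\nabla_tS=-\nabla^{k+2}\Delta H+\mathcal P_{k+3}=-\nabla_i\nabla_j\nabla_j\nabla_iS+\mathcal P_{k+3}.$$

Differentiating the metric and the measure in $E_k$ contributes only $\int\mathcal P_2*S*S$. Two integrations by parts thus give

$$\frac d{dt}E_k+E_k=-2E_{k+2}+\int\nabla^kA*\mathcal P_{k+3},$$

where the added term $E_k$ has been included in the last integral.

Each monomial in this integral has weight at most $2k+3$. If it contains a derivative of $A$ of order greater than $k+2$, it has the form $\nabla^{k+3}A*\mathcal P_k$, and one integration by parts replaces it by $\nabla^{k+2}A*\mathcal P_{k+1}$.

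All the monomials now satisfy the hypotheses of (6) with $m=k+2$, because $2k+3<2m$. For small $\delta$ their total contribution is at most $2E_{k+2}+C\operatorname{Vol}$. $\blacksquare$

Together with (4), Lemma 3 gives

$$E_k(t)\le\max\{E_k(0),\,C\operatorname{Vol}(F_0)\}\qquad(0\le t<T). \tag{7}$$

## 5. Pointwise bounds

**Lemma 4.** *At each time, every smooth tensor $S$ satisfies $\|S\|_\infty\le C(\|S\|_{2n}+\|\nabla S\|_{2n})$.*

*Proof.* Fix $x\in L$. Choose normal coordinates $y^a$ at $F(x)$ whose first $n$ axes span $dF(T_xL)$. The map $\pi=(y^1,\dots,y^n)\circ F$ is defined on the intrinsic ball $B(x,r_0)\subset L$, and $d\pi_x$ is an isometry. Since

$$\nabla^2(y^a\circ F)=\bar\nabla^2y^a(dF,dF)+dy^a(A),$$

we have $|\nabla d\pi|\le C$. Parallel transport along minimizing geodesics from $x$ now gives an $r=r(K,M)\in(0,r_0/3)$ such that

$$\tfrac12|v|\le|d\pi(v)|\le2|v|\qquad\text{on }B(x,3r).$$

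For $z\in\mathbb R^n$ with $|z|<r$, the vector field $(d\pi)^{-1}z$ has length less than $2r$. Its integral curve from $x$ therefore exists up to time $1$. Call the endpoint $\sigma(z)$.

The map $\sigma$ is smooth, $\sigma(0)=x$, and $\pi(\sigma(z))=z$. Hence $\sigma$ is injective and $d\sigma$ distorts lengths by a factor of at most $2$. Apply Morrey's inequality on $\{|z|<r\}$ to $|S|\circ\sigma$, using $|d|S||\le|\nabla S|$ almost everywhere. This bounds $|S|(x)$ as claimed. $\blacksquare$

**Proof of Theorem (a).** For $j\ge1$, inequality (5) with $m=jn$ reads $\|\nabla^jA\|_{2n}\le CE_{jn}^{1/(2n)}$. The right side is bounded by (7). Now apply Lemma 4 to $S=\nabla^kA$ for $k\ge1$. $\blacksquare$

## 6. Convergence and extension

**Proof of Theorem (b).** By (a), every element of every $\mathcal P_w$ is bounded on $L\times[0,T)$. In particular $|V|$ and $|\partial_tg|_g$ are bounded. Since $T<\infty$ and $M$ is complete, $F$ extends continuously to $L\times[0,T]$, and for some constant $\Lambda$

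$$\Lambda^{-1}g_0\le g_t\le\Lambda g_0. \tag{8}$$

Let $\mathcal Q$ consist of the elements of $\bigcup_w\mathcal P_w$ with no free $F^*TM$ index. These are ordinary time-dependent tensor fields on $L$. By (P1) and (P3), $\mathcal Q$ is closed under $\nabla$ and $\partial_t$.

We claim that for each $l$, every $Q\in\mathcal Q$ is bounded in $C^l(L,g_0)$ uniformly in $t$. For $l=0$ this follows from (8). Assume it for $l$, and let $D$ be the Levi-Civita connection of $g_0$. Since $\partial_t\Gamma\in\mathcal Q$, the tensor

$$\Theta=\nabla-D=\int_0^t\partial_s\Gamma\,ds$$

is bounded in $C^l$. So is $DQ=\nabla Q+\Theta*Q$, where the contractions involve no metric. This proves the claim for $l+1$.

Every $\phi\in C_c^\infty(M)$ is tame, so $\phi\circ F$ and all its time derivatives lie in $\mathcal Q$. By the claim, all space-time derivatives of $\phi\circ F$ are bounded, so it is smooth on $L\times[0,T]$. Taking for $\phi$ cut-off coordinate functions near each point $F(x,T)$ shows that $F$ is smooth on $L\times[0,T]$. The map $F_T$ is an immersion by (8), and it is Lagrangian by continuity.

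Proposition 5 below gives a unique solution on some $[T,T+\varepsilon)$ starting from $F_T$. Equation (1) expresses all time derivatives of a solution through its space derivatives. The two solutions therefore agree to infinite order at $t=T$ and join smoothly. $\blacksquare$

## 7. Restarting the flow

For completeness we prove short-time existence and uniqueness. The reduction to a scalar equation follows [CW, §3]. It uses two published results.

**Lagrangian neighbourhoods** ([W]; for immersions, [EM, Theorem 9.3.2]). A Lagrangian immersion $L\to M$ extends to a local diffeomorphism $\Psi:U\to M$, defined on a neighbourhood $U$ of the zero section of $T^*L$, with $\Psi^*\omega=\sum dx^i\wedge dv_i$.

**Scalar parabolic equations** (a case of [MM, Theorem 1.1]). Let $D$ be the Levi-Civita connection of a closed Riemannian manifold. Let $a^{ij}$ and $b$ depend smoothly on $(x,D\varphi,D^2\varphi,D^3\varphi)$, with $a^{ij}$ positive definite. Then

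$$\partial_t\varphi=-a^{ij}a^{kl}D^4_{ijkl}\varphi+b,\qquad\varphi(\cdot,0)=0,$$

has a unique smooth solution for a short time.

It is enough to have $a^{ij}$ and $b$ defined when the derivatives of $\varphi$ are small, since they can be extended with a cutoff. We need no lower bound on the existence time.

**Proposition 5.** *Every Lagrangian immersion of $L$ is the initial value of a solution of (1) on a short time interval. Two solutions with the same initial value agree as long as both exist.*

*Proof.* Pull back $h$ and $J$ by $\Psi$. Solutions in $U$ project to $M$, and solutions in $M$ with the given initial value lift to $U$ for a short time. So we may work in $U$, starting from the zero section.

Let $G(x,t)=(x,\beta(x,t))$ be a family of Lagrangian graphs of $1$-forms. The vectors $J\partial_iG$ span the normal space, and

$$\langle J\partial_iG,\partial_tG\rangle=\omega(\partial_iG,\partial_tG)=\partial_t\beta_i,\qquad\langle J\partial_iG,J\nabla f\rangle=\partial_if.$$

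Therefore

$$(\partial_tG)^\perp=J\nabla f\quad\Longleftrightarrow\quad\partial_t\beta=df. \tag{9}$$

If $\beta=d\varphi$, the induced metric $g$ is a function of $(x,\partial\varphi,\partial^2\varphi)$, and

$$\langle JH,\partial_lG\rangle=-g^{ij}\,\omega(\partial_lG,\bar\nabla_i\partial_jG)=-g^{ij}\partial^3_{ijl}\varphi+b_l(x,\partial\varphi,\partial^2\varphi).$$

Taking the divergence, with $D$ the connection of $g_0$, gives

$$f=f[\varphi]=-g^{ij}g^{kl}D^4_{ijkl}\varphi+b(x,D\varphi,D^2\varphi,D^3\varphi).$$

Hence the problem

$$\partial_t\varphi=f[\varphi],\qquad\varphi(\cdot,0)=0, \tag{10}$$

has a unique smooth solution for a short time.

*Existence.* By (9), the graphs $G_t$ of $d\varphi$ have normal velocity $J\nabla f$. Let $\chi_t$ be the flow on $L$ of the time-dependent vector field $-(dG_t)^{-1}(\partial_tG)^\top$, with $\chi_0=\mathrm{id}$. Then $F_t=G_t\circ\chi_t$ solves (1).

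*Uniqueness.* Let $F$ be any solution. For small $t$, its projection $\chi_t$ to $L$ is a diffeomorphism, so $F_t=G_t\circ\chi_t$ with $G_t$ the graph of a $1$-form $\beta_t$ and $\beta_0=0$. By (9), $\beta=d\varphi$ with $\varphi=\int_0^tf\,ds$, where $f$ is computed for $G$. This $\varphi$ solves (10), so $G$ is determined.

Since $\partial_tF$ is normal, $\chi_t$ must be the flow used above. Thus two solutions with the same initial value agree for a short time. Applying this at the supremum of the times up to which they agree completes the proof. $\blacksquare$

## References

[CW] J. Chen and M. Warren, *A geometric flow towards Hamiltonian stationary submanifolds*, arXiv:2403.13997 (2024).

[D] P. Dazord, *Sur la géométrie des sous-fibrés et des feuilletages lagrangiens*, Ann. Sci. École Norm. Sup. (4) 14 (1981), 465–480.

[DKS] G. Dziuk, E. Kuwert and R. Schätzle, *Evolution of elastic curves in $\mathbb R^n$: existence and computation*, SIAM J. Math. Anal. 33 (2002), 1228–1245.

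[E] J. Eichhorn, *The boundedness of connection coefficients and their derivatives*, Math. Nachr. 152 (1991), 145–158.

[EM] Y. Eliashberg and N. Mishachev, *Introduction to the h-Principle*, Graduate Studies in Mathematics 48, AMS, 2002.

[H] R. S. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982), 255–306.

[KS] E. Kuwert and R. Schätzle, *Gradient flow for the Willmore functional*, Comm. Anal. Geom. 10 (2002), 307–339.

[L] J. Langer, *A compactness theorem for surfaces with $L_p$-bounded second fundamental form*, Math. Ann. 270 (1985), 223–234.

[M] C. Mantegazza, *Smooth geometric evolutions of hypersurfaces*, Geom. Funct. Anal. 12 (2002), 138–182.

[MM] C. Mantegazza and L. Martinazzi, *A note on quasilinear parabolic equations on manifolds*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 857–874; arXiv:1010.0733.

[S] L. Schäfer, *On the HSL-flow* (2013).

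[W] A. Weinstein, *Symplectic manifolds and their Lagrangian submanifolds*, Adv. Math. 6 (1971), 329–346.
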